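\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\adj}{adj}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\nn}{\mathfrak{n}}

\title{\textbf{Linear algebra and rigid maximal Cohen-Macaulay modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dao and Shipman proved that a graded isolated singularity has finitely many rigid graded maximal Cohen-Macaulay modules of each type and, up to shift, finitely many indecomposable ones of each rank. We derive the first statement from Cramer's rule and the Hilbert basis theorem, by writing down an isomorphism from a rigid module to every nearby module. The second follows from a degree estimate that is independent of the rank. In a separate final section we adapt the formula to prove their finiteness conjecture for complete local isolated singularities containing a field.
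\end{abstract}

\section{Introduction}
A finite dimensional algebra has only finitely many modules of each dimension that are \emph{rigid}, meaning that $\Ext^1(M,M)=0$. The classical explanation is geometric \cite{G,V}. Module structures on a vector space are the points of a scheme, and isomorphism classes are the orbits of an algebraic group. Voigt's lemma identifies the normal space of an orbit with $\Ext^1(M,M)$, so a rigid module has an open orbit. Dao and Shipman \cite{DS} carried this theory over to graded algebras of any Krull dimension.

Let $\bk$ be a field and let $R=\bk[x_1,\dots,x_d]$, with variables of arbitrary positive degrees. Let $A$ be a non-negatively graded algebra that contains $R$ as a graded central subring and is a finitely generated $R$-module. Every graded algebra in \cite{DS} has this form, with $R$ a Noether normalization of the center. We use the same description of maximal Cohen-Macaulay modules as that paper.

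\begin{definition}
A finitely generated $A$-module is \emph{maximal Cohen-Macaulay (MCM)} if it is free over $R$. Its \emph{rank} is its rank over $R$. The \emph{type} of a graded MCM module is its isomorphism class as a graded $R$-module.
\end{definition}

The purpose of this note is to give a short proof of the following result of \cite{DS}, where $\bk$ is taken to be algebraically closed.

\begin{mainthm}
The graded MCM $A$-modules $M$ of a given type with $\Ext^1_A(M,M)_0=0$ fall into finitely many isomorphism classes. In particular, so do the rigid ones.
\end{mainthm}

The original proof represents a functor of flat families by a scheme, computes its tangent spaces using modules over the dual numbers, establishes a version of Voigt's lemma, and then studies the orbits of a group action. In Section \ref{sec:main}, a single formula \eqref{eq:phi} replaces all four steps. We also recover the two applications given in \cite{DS}.

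\begin{corA}
Suppose that $\bk$ is algebraically closed and that $A$ is commutative with an isolated singularity. Then the indecomposable rigid graded MCM modules of a given rank are finite in number, up to isomorphism and shift.
\end{corA}

For this one must bound the spread of the degrees of generators of an indecomposable module. The bound in \cite{DS} comes from an induction on pairs of ranks, which uses a theorem of Karroum, duality, and resolutions of tautological families. Section \ref{sec:finite} obtains a bound linear in the rank by comparing degrees directly.

\begin{corB}
Let $A$ be as in Corollary A, with $A_0$ local. Then the completion of $A$ has finitely many rigid MCM modules of each rank, up to isomorphism.
\end{corB}

(The word ``rigid'' is missing from the statement in \cite{DS}, but present in its proof.) That proof uses a gradability theorem of Keller, Murfet and Van den Bergh \cite{KMV}, which is stated in characteristic zero. In the final section we prove a stronger result that needs neither a grading nor a condition on the characteristic. The Main Theorem and Corollary A do not depend on that section.

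\medskip
\noindent\textbf{Earlier work.}
The principle that a rigid module has an open isomorphism class is the classical one. What changes here is how it is proved. The closest arguments we know are those for the semicontinuity of $\Hom$ and $\Ext$ on module varieties, in \cite[Lemmas 4.3 and 4.4]{CBS} and \cite{GLS}. Perturbing a contracting homotopy is a standard way to prove rigidity statements; see \cite{C}. The idea of cutting a module at a gap in its degrees comes from Karroum and from \cite[Section 3]{DS}. Reduction modulo parameters that annihilate $\Ext^1$ is the method of \cite[Chapter 6]{Y}, also used in \cite{DS}. The existence of such parameters is known \cite{Y,IT,Ki}, but we include a proof in the graded case.

\section{The main construction}\label{sec:main}
Fix a graded free $R$-module $L$ of finite rank. The vector space
\[ W=\Hom_R(A,\End_R(L))_0 \]
is finite dimensional. Let $X\subset W$ be the set of algebra homomorphisms. Each $q\in X$ makes $L$ into a graded $A$-module $L_q$, and every graded MCM module of type $L$ is isomorphic to some $L_q$.

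\begin{prop}\label{prop:poly}
Let $p\in X$ satisfy $\Ext^1_A(L_p,L_p)_0=0$. Then there is a polynomial $f$ on $W$ such that $f(p)=1$, and $L_q\cong L_p$ for every $q\in X$ with $f(q)\neq0$.
\end{prop}

\begin{proof}
Resolve $L_p$ by finitely generated graded free $A$-modules $F_j$, starting with the action map $F_0=A\otimes_RL\to L_p$. For $q\in X$, the functor $\Hom_A(-,L_q)_0$ gives a complex
\[ \End_R(L)_0=C^0\xrightarrow{\ a_q\ }C^1\xrightarrow{\ b_q\ }C^2 . \]
Each $C^j$ is a finite direct sum of graded pieces of $L$, so it is finite dimensional and independent of $q$. The maps $a_q$ and $b_q$ are obtained by applying $q$ to the entries of the matrices in the resolution, so they are linear in $q$. The kernel of $a_q$ is $\Hom_A(L_p,L_q)_0$.

By hypothesis the complex is exact at $C^1$ when $q=p$. Hence there are linear maps $s:C^1\to C^0$ and $t:C^2\to C^1$ with $a_ps+tb_p=1$. Put
\[ U_q=a_qs+tb_q\in\End_\bk(C^1). \]
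Whenever $U_q$ is invertible, define an element of $\End_R(L)_0$ by
\begin{equation}\label{eq:phi}
\phi_q=\id_L-s\,U_q^{-1}a_q(\id_L).
\end{equation}

We claim that $\phi_q:L_p\to L_q$ is $A$-linear. On $\ker b_q$ the map $U_q$ agrees with $a_qs$. It therefore sends this finite dimensional space into itself, and hence onto itself. So $w=U_q^{-1}a_q(\id_L)$ lies in $\ker b_q$, and $a_q(\id_L)=U_qw=a_qsw$. This says that $a_q(\phi_q)=0$, as claimed.

By Cramer's rule, $(\det U_q)\phi_q$ is polynomial in $q$. The determinant of a degree zero endomorphism of $L$ lies in $R_0=\bk$, so
\[ f(q)=\det U_q\cdot\det\bigl((\det U_q)\phi_q\bigr) \]
is given by a polynomial on $W$. Since $U_p=1$ and $\phi_p=\id_L$, we have $f(p)=1$. If $q\in X$ and $f(q)\neq0$, then $\phi_q$ is defined and is an isomorphism.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $p_1,p_2,\ldots\in X$ give pairwise non-isomorphic modules satisfying the hypothesis. Let $f_1,f_2,\dots$ be their polynomials. Then $f_n(p_n)=1$, while $f_i(p_n)=0$ for $i<n$. Thus $f_n\notin(f_1,\dots,f_{n-1})$ for every $n$, contradicting the Hilbert basis theorem.
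\end{proof}

\section{A bound for indecomposable modules}\label{sec:finite}
In this section $\bk$ is algebraically closed and $A$ is commutative with an isolated singularity. We use the last hypothesis only through the fact that each ring $A[1/x_i]$ is regular. The next theorem sharpens the finiteness theorem of \cite[Section 3]{DS}.

\begin{thm}\label{thm:width}
There is a constant $c$, depending only on $R\subset A$, with the following property. If $M$ is an indecomposable graded MCM module with a homogeneous $R$-basis of degrees $m_1\leq\dots\leq m_r$, then $m_{j+1}-m_j\leq c$ for all $j$. In particular $m_r-m_1\leq c(r-1)$.
\end{thm}

We need one lemma.

\begin{lemma}\label{lem:ann}
There is an $e\geq1$ such that $x_1^e,\dots,x_d^e$ annihilate $\Ext^1_A(M,N)$ for all graded MCM modules $M$ and all finitely generated graded modules $N$.
\end{lemma}

\begin{proof}
We first find $e$ such that each $x_i^e$ annihilates $\Ext^{d+1}_A(M,N)$ for \emph{all} $A$-modules $M$ and $N$. Let $x=x_i$, $B=A\otimes_\bk A$ and $u=x\otimes x$. Take a resolution of $A$ by finitely generated free $B$-modules, and let $\Omega$ be its $d$-th syzygy. The algebra $A[1/x]$ is smooth of dimension at most $d$, so the kernel of $B[1/u]\to A[1/x]$ is generated, locally along the diagonal, by a regular sequence of length at most $d$. Hence $\Omega[1/u]$ is projective. Clearing denominators in a splitting, we see that multiplication by some $u^n$ on $\Omega$ factors through a free $B$-module. Thus $u^n$ annihilates $\Ext^1_B(\Omega,-)=\Ext^{d+1}_B(A,-)$. Under the standard isomorphism \cite[IX.4]{CE}
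\[ \Ext^{d+1}_B(A,\Hom_\bk(M,N))\cong\Ext^{d+1}_A(M,N), \]
the element $u$ acts as $x^2$. So any sufficiently large $e$ will do.

Now let $M$ and $N$ be as in the statement, and suppose that $\xi=x_i^e\eta\neq0$ for some $\eta\in\Ext^1_A(M,N)$. In a finitely generated graded module, no nonzero element is divisible by every power of $x_1$. So for large $n$ the exact sequence
\[ \Ext^1_A(M,N)\xrightarrow{\ x_1^n\ }\Ext^1_A(M,N)\longrightarrow\Ext^2_A(M/x_1^nM,N) \]
shows that $\xi$ has nonzero image on the right. Because $M$ is free over $R$, we can repeat this with $x_2,\dots,x_d$ in turn. We obtain a finite length quotient $\overline M$ of $M$ and an $A$-linear map
\[ \delta:\Ext^1_A(M,N)\to\Ext^{d+1}_A(\overline M,N) \]
with $\delta(\xi)\neq0$. But $\delta(\xi)=x_i^e\delta(\eta)=0$ by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Put $y_i=x_i^e$. Choose $c\geq0$ so that $A$ is generated as an $R$-module in degrees at most $c$, and $R/(y_1,\dots,y_d)$ vanishes in degrees above $c$.

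Suppose that $m_{j+1}>m_j+c$. Let $N\subset M$ be the $R$-span of the first $j$ basis elements. Then $N$ and $M$ agree in degrees up to $m_j+c$. So the generators of $A$ carry the basis of $N$ into $N$, and $N$ is an $A$-submodule. The quotient $Q=M/N$ is MCM and lives in degrees above $m_j+c$.

Set $N^{(i)}=N/(y_1,\dots,y_i)N$. The element $y_i$ is a nonzerodivisor on $N^{(i-1)}$, and it annihilates $\Ext^1_A(Q,N^{(i-1)})$ by Lemma \ref{lem:ann}. The long exact sequences therefore give injections
\[ \Ext^1_A(Q,N)_0\hookrightarrow\Ext^1_A(Q,N^{(1)})_0\hookrightarrow\dots\hookrightarrow\Ext^1_A(Q,N^{(d)})_0 . \]
The last group is zero, since $Q$ has a free resolution generated in degrees above $m_j+c$, and $N^{(d)}$ vanishes in those degrees. Hence $M\cong N\oplus Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary A]
Shift an indecomposable module of rank $r$ so that $m_1=0$. By Theorem \ref{thm:width}, all $m_j$ lie between $0$ and $c(r-1)$. This leaves finitely many types, and the Main Theorem applies to each.
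\end{proof}

\section{The local conjecture}\label{sec:local}
Dao and Shipman conjecture that a complete Noetherian local ring has finitely many rigid MCM modules of bounded multiplicity \cite[Section 4]{DS}. Eisele \cite[Theorem A]{E} proved an analogue for lattices over orders in separable algebras, over a complete discrete valuation ring. Formula \eqref{eq:phi} yields the following case of the conjecture, which contains Corollary B.

\begin{thm}\label{thm:local}
Let $A$ be a commutative complete Noetherian local ring that contains a field and has an isolated singularity. Then $A$ has finitely many isomorphism classes of rigid MCM modules of each rank over a Noether normalization, and hence finitely many of bounded multiplicity.
\end{thm}

By Cohen's theorem, $A$ is finite over a subring $R=\bk[[x_1,\dots,x_d]]$, where $\bk$ is a coefficient field. Write $\nn=(x_1,\dots,x_d)\subset R$. The MCM modules are again the finitely generated $R$-free ones. If $\nn A$ contains the $l$-th power of the maximal ideal of $A$, then their rank is at most $l^d$ times their multiplicity. So it is enough to fix the rank. We assume $d\geq1$, since the case $d=0$ is the Main Theorem for the trivial grading.

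Lemma \ref{lem:ann} holds here with the word ``graded'' removed. Indeed, for a quasi-excellent local ring of dimension $d$, the common annihilator of $\Ext^{d+1}$ on all pairs of finitely generated modules defines the singular locus \cite[Theorem 1.1]{Ki}. This replaces the first paragraph of the proof, and the second paragraph goes through by Krull's intersection theorem. For Corollary B the citation is unnecessary. If $A$ is the completion of a graded ring $S$ as in Section \ref{sec:finite}, then flatness gives $\Ext^{d+1}_A(\overline M,N)=\Ext^{d+1}_S(\overline M,N)$ for $\overline M$ of finite length, and the first paragraph applies to $S$.

Fix $e$ as in the lemma, and put $y_i=x_i^e$ and $I=(y_1,\dots,y_d)\supset\nn^{de}$. The spaces $C^j$ will now be infinite dimensional. We use null-homotopies of the $y_i$ to arrange that $1-U_q$ has finite rank. A similar device produces finite models of matrix factorizations in \cite{DM}.

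\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $L=R^r$, and let $X$ be the set of $R$-algebra maps $q:A\to\End_R(L)$. Fix $R$-module generators of $A$. The \emph{$n$-jet} of $q$ is the finite list of coefficients of the monomials of degree less than $n$ in the matrices by which these generators act. For each rigid $L_p$ we construct a polynomial $f$ in the $n$-jet, with the two properties in Proposition \ref{prop:poly} and with $n$ independent of $p$. The Hilbert basis theorem then finishes the proof as before.

Resolve $L_p$ by finitely generated free $A$-modules, with $F_0=A\otimes_RL$. Write $(C,\partial_q)=\Hom_A(F,L_q)$. The $C^j$ are finite free $R$-modules independent of $q$, and $C^0=\End_R(L)$.

\smallskip
\emph{Step 1: a chain map that kills $I$.}
Since $y_i$ annihilates $\Ext^1_A(L_p,-)$ on finitely generated modules, multiplication by $y_i$ on $L_p$ lifts to a map $L_p\to F_0$. So multiplication by $y_i$ on $F$ is homotopic to a chain map concentrated in degree zero. Fix such a homotopy. It induces $R$-linear maps $\sigma_{i,q}:C^{j+1}\to C^j$ with
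\[ \partial_q\sigma_{i,q}+\sigma_{i,q}\partial_q=y_i\quad\text{on }C^j,\ j\geq1. \]
Let $\tau_i:R\to R$ discard the monomials not divisible by $y_i$ and divide the others by $y_i$. Let it act on each $C^j$ coordinatewise. Then $\tau_iy_i=1$, and $\tau_i$ commutes with $y_l$ for $l\neq i$. Hence the $\bk$-linear chain map
\[ P_{i,q}=1-\partial_q\sigma_{i,q}\tau_i-\sigma_{i,q}\tau_i\partial_q \]
satisfies $P_{i,q}y_i=0$ on $C^j$ for $j\geq1$, and commutes with $y_l$ for $l\neq i$. So $P_q=P_{1,q}\cdots P_{d,q}$ kills $IC^j$ for $j\geq1$. By telescoping,
\[ 1-P_q=\partial_qh_q+h_q\partial_q,\qquad\text{where}\quad h_q=\sum_{i=1}^d\sigma_{i,q}\tau_iP_{i+1,q}\cdots P_{d,q}. \]

\emph{Step 2: the formula.}
By rigidity there are $\bk$-linear maps $s:C^j\to C^{j-1}$, for $j=1,2$, with $\partial_ps+s\partial_p=1$ on $C^1$. Put $H_q=h_q+sP_p$, and let $U_q=\partial_qH_q+H_q\partial_q$ on $C^1$. Then
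\[ T_q:=1-U_q=P_q-\partial_qsP_p-sP_p\partial_q \]
kills $IC^1$, and $T_p=0$ because $P_p$ commutes with $\partial_p$. So $U_q$ induces an endomorphism $\overline U_q$ of the finite dimensional space $C^1/IC^1$. Let $D_q=\det\overline U_q$.

Suppose that $D_q\neq0$. Since $U_q$ is the identity on $IC^1$, it is bijective. It also preserves $Z=C^1\cap\ker\partial_q$. It is the identity on $Z\cap IC^1$ and is injective on the finite dimensional quotient $Z/(Z\cap IC^1)$, so it is bijective on $Z$. Put $z=\partial_q(\id_L)$ and $w=U_q^{-1}z$. Then $w\in Z$, so $z=\partial_qH_qw$. Therefore
\[ \phi_q=\id_L-H_qw \]
is an $A$-linear map $L_p\to L_q$, and $\phi_p=\id_L$.

\smallskip
\emph{Step 3: dependence on $q$.}
Regard $T_q$ as a map $C^1/IC^1\to C^1$, and let $\bar z$ be the class of $z$. From $w=z+T_qw$ we get
\[ D_q\phi_q=D_q\,\id_L-H_q\bigl(D_qz+T_q\adj(\overline U_q)\bar z\bigr). \]
Both $H_q$ and $T_q$ are signed sums of composites of at most $3d$ of the maps $\partial_q$, $\sigma_{i,q}$, $\tau_i$ and $sP_p$. For each of these maps, the output modulo $\nn^m$ is a polynomial function of the $m$-jet of $q$ and of the input modulo $\nn^{m+de}$. For the first two, this holds because they are obtained by applying $q$ to fixed matrices over $A$. The other two do not depend on $q$: the map $\tau_i$ lowers order by at most $e$, and $sP_p$ kills $\nn^{de}C^j$.

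It follows that $D_q$, and $D_q\phi_q$ modulo $\nn$, are polynomial in the $n$-jet of $q$ for $n=6d^2e+1$. Take
\[ f(q)=D_q\cdot\det(D_q\phi_q\bmod\nn). \]
Then $f(p)=1$, and $\phi_q$ is an isomorphism whenever $f(q)\neq0$.
\end{proof}

The argument uses the isolated singularity to obtain $e$, and the coefficient field to do linear algebra. It does not settle the conjecture for non-isolated singularities or in mixed characteristic.

\end{document}
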